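\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\et}{\mathrm{et}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The torus of the Picard scheme via points of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Geisser's theorem that, for $X$ proper
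over a perfect field, $H^1_\et(\bar X,\Z)$ is the cocharacter module of
the maximal torus of $\Pic_X$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ and a proper $k$-scheme $X$, possibly reducible
and non-reduced. The \'etale sheaf associated with
$S\mapsto\Pic(X\times S)$ is represented by a group scheme $\Pic_X$,
locally of finite type over $k$ \cite{murre}. Chevalley's theorem
presents its reduced identity component as an extension
$$0\to T_X\times U_X\to \Pic_X^{0,\red}\to A_X\to 0,$$
where $T_X$ is a torus, $U_X$ is unipotent, and $A_X$ is an abelian
variety. This note reproves the main theorem of \cite{geisser}, which
determines $T_X$. The separate results of that paper on $U_X$ are not
discussed.

\begin{theorem}[{Geisser \cite[Thm.~1]{geisser}}]\label{main}
For every proper scheme $X$ over a perfect field $k$, there is an
isomorphism of $\Gal(\bar k/k)$-modules
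$$\Phi:H^1_\et(\bar X,\Z)\xrightarrow{\ \sim\ }\Hom_{\bar k}(\G_m,T_X).$$
\end{theorem}

The map $\Phi$ is explicit: a $\Z$-torsor and a unit $u$ give a line
bundle, by pushing out along $n\mapsto u^n$. To prove that $\Phi$ is
bijective, we look only at points of prime order. Evaluating at such
points of $\G_m$ shows that $\Phi$ is injective modulo every prime.
Counting the $\ell$-torsion points of $T_X$, for one large prime $\ell$,
shows that the rank of the target is at most that of the source.

The proof in the corrected version of \cite{geisser}, which includes a
simplification by Gabber, passes to $X^\red$ by a theorem of Oort. It
then compares both sides with $\Ext^1_X(\G_m,\G_m)$ on a flat site,
through two spectral sequences. Its key input is the local vanishing of
extensions of $\G_m$ by $\G_m$ over a general base
\cite[VIII, Prop.~3.3.1]{sga7}. The count of torsion points makes all of
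these steps unnecessary. We use only \'etale $H^0$ and $H^1$, the Kummer
and Artin--Schreier sequences, and divisors on a smooth variety.

The individual ingredients have precedents. The push-out defining $\Phi$
is the way $H^1_\et(X,\Z)$ enters Weibel's decomposition of
$\Pic(X[t,t^{-1}])$ \cite{weibel}; we do not use that decomposition.
Lemma~\ref{normal}\,b) is the classical reason why the Picard variety of
a normal variety is complete, see \cite[Thm.~5.4]{kleiman}.
Lemma~\ref{descent} is cohomological descent in degree one. Similar
complexes, formed from smooth hypercoverings, describe the toric part of
the Picard $1$-motive of Barbieri-Viale and Srinivas \cite{bvs}. The
normalization is used to study torsion in Picard groups in \cite{gjrw},
and the weight zero part of $H^1$ in \cite{saito}. Lemma~\ref{kummer} is
the elementary part of the isomorphism
$H^1_\et(\bar X,\Z/m)\cong\Hom_{\bar k}(\mu_m,\Pic_X)$, which
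\cite{geisser} combines with Theorem~\ref{main} to obtain a corollary; we
argue in the opposite direction. Finally, Brion \cite{brion} points to
\cite[Thm.~4.1.7]{alexeev} as a result closely related to
Theorem~\ref{main}.

\medskip
{\it Notation:} We write $\bar X$ for the base change of $X$ to an
algebraic closure $\bar k$, and $M[\ell]$ for the $\ell$-torsion of an
abelian group $M$. Cohomology is \'etale, and Picard groups are written
additively. From now until the proof of Theorem~\ref{main}, $k$ is
algebraically closed.

\section{The normalization}

For normal varieties, both sides of the theorem vanish.

\begin{lemma}\label{normal}
Let $Y$ be a connected, normal, proper $k$-scheme.

a) $H^1(Y,\Z)=0$.

b) Every homomorphism $\lambda:\G_m\to\Pic_Y$ is zero on $k$-points.
\end{lemma}

\begin{proof}
a) Let $j:\eta\to Y$ be the generic point. A connected \'etale $Y$-scheme
is normal, hence irreducible, so $j_*\Z=\Z$. Therefore $H^1(Y,\Z)$
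injects into $H^1(\eta,\Z)$. This is the group of continuous
homomorphisms from a profinite group to $\Z$, which is zero.

b) As $Y$ has a rational point and $\Gamma(Y,\OO_Y)=k$, the map $\lambda$
is given by a line bundle $L$ on $Y\times\G_m$
\cite[8.1, Prop.~4]{blr}. Let $V\subseteq Y$ be the smooth locus. The maps
$$\Pic(V)\to\Pic(V\times\A^1)\to\Pic(V\times\G_m)$$
are surjective \cite[II, 6.5, 6.6, 6.16]{hartshorne}, so the fibres $L_a$,
$a\in k^\times$, are all isomorphic on $V$. Since $Y$ is normal and
$Y\setminus V$ has codimension at least two, these isomorphisms extend to
$Y$. Thus $\lambda(a)=\lambda(1)=0$.
\end{proof}

Let $X$ be proper over $k$, and let $\nu:Y\to X$ be the finite surjective
map from the normalization of $X^\red$. Write
$\nu_n:Y_n\to X$ for the fibre product of $n+1$ copies of $Y$ over $X$.
Alternating sums of pull-backs along the projections give a complex of
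finitely generated free abelian groups
$$C:\qquad H^0(Y_0,\Z)\to H^0(Y_1,\Z)\to H^0(Y_2,\Z).$$

\begin{lemma}\label{descent}
For every abelian group $A$,
$$\ker\big(H^1(X,A)\to H^1(Y,A)\big)\cong H^1(C\otimes A).$$
\end{lemma}

\begin{proof}
Consider the complex of sheaves
$0\to A\to\nu_{0*}A\to\nu_{1*}A\to\nu_{2*}A$.
Since the $\nu_n$ are finite, its stalk at a geometric point is
$$0\to A\to A^F\to A^{F\times F}\to A^{F\times F\times F},$$
where $F$ is the non-empty set of lifts of that point to $Y$
\cite[II, 3.5]{milne}. This is the augmented cochain complex of a
simplex, so it is exact. Hence the global sections of $Q=(\nu_*A)/A$ are
the $1$-cocycles of $C\otimes A$. The lemma now follows from the exact
sequence
$$H^0(Y,A)\to H^0(X,Q)\to H^1(X,A)\to H^1(X,\nu_*A)=H^1(Y,A).\qedhere$$
\end{proof}

\section{The torus}

\begin{lemma}\label{kummer}
Let $X$ be proper over $k$, and let $\ell$ be a prime.

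a) If $\ell\ne\chr k$, then $H^1(X,\mu_\ell)\to\Pic(X)[\ell]$ is bijective.

b) If $\ell=\chr k$, then $H^1(X,\Z/\ell)\to H^1(X,\OO_X)$ is injective.
\end{lemma}

\begin{proof}
The ring $B=\Gamma(X,\OO_X)$ is a finite product of Artinian local rings
with residue field $k$. By Hensel's lemma, $x\mapsto x^\ell$ is
surjective on $B^\times$ in case a), and $x\mapsto x^\ell-x$ is
surjective on $B$ in case b). Apply the Kummer and the Artin--Schreier
sequence, respectively.
\end{proof}

\begin{proposition}\label{count}
The group $H^1(X,\Z)$ is finitely generated, of rank at least $\dim T_X$.
\end{proposition}

\begin{proof}
Lemmas~\ref{normal}\,a) and \ref{descent} give $H^1(X,\Z)\cong H^1(C)$,
which is finitely generated. An integer matrix keeps its rank modulo
almost all primes, so we can choose a prime $\ell\neq\chr k$ with
$$\dim_{\Z/\ell} H^1(C\otimes\Z/\ell)=\rank H^1(C).$$
The torus $T_X$ is a product of copies of $\G_m$. By
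Lemma~\ref{normal}\,b), applied to each component of $Y$, the group
$T_X(k)$ maps to zero in $\Pic(Y)$. Fix an isomorphism
$\mu_\ell\cong\Z/\ell$. Lemma~\ref{kummer}\,a), for $X$ and for $Y$, and
Lemma~\ref{descent} give
$$T_X(k)[\ell]\subseteq\ker\big(\Pic(X)[\ell]\to\Pic(Y)[\ell]\big)
\cong H^1(C\otimes\Z/\ell).$$
The left side has dimension $\dim T_X$ over $\Z/\ell$.
\end{proof}

We now define $\Phi$. Let $\alpha\in H^1(X,\Z)$, let $R$ be a $k$-algebra,
and let $u\in R^\times$. Pulling $\alpha$ back to $X_R$ and applying the
map of sheaves $\Z\to\G_m$, $n\mapsto u^n$, gives a class
$$\langle\alpha,u\rangle\in H^1(X_R,\G_m)=\Pic(X_R).$$
This pairing is bilinear and natural in $R$. Hence
$\Phi(\alpha)=\langle\alpha,-\rangle$ defines a homomorphism
$$\Phi:H^1(X,\Z)\to\Hom_k(\G_m,\Pic_X)=\Hom_k(\G_m,T_X).$$
The equality holds because $\G_m$ is reduced and connected, and every
homomorphism from it to $A_X$ or $U_X$ is zero.

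\begin{proposition}\label{divide}
If $\Phi(\alpha)$ is divisible by a prime $\ell$, then so is $\alpha$.
\end{proposition}

\begin{proof}
Write $\Phi(\alpha)=\ell\lambda$. If $\ell\ne\chr k$, let $R=k$ and let
$u$ be a primitive $\ell$-th root of unity. If $\ell=\chr k$, let
$R=k[\eps]/(\eps^2)$ and $u=1+\eps$. In both cases $u^\ell=1$, and
$\Pic_X(R)=\Pic(X_R)$ because \'etale coverings of $\Spec R$ have
sections. Thus
$$\langle\alpha,u\rangle=\lambda(u^\ell)=0\quad\text{in }\Pic(X_R).$$
The schemes $X$ and $X_R$ have the same \'etale site, on which
$n\mapsto u^n$ factors, in the two cases, as
$$\Z\to\Z/\ell\cong\mu_\ell\to\OO_X^\times
\qquad\text{and}\qquad
\Z\to\Z/\ell\to\OO_X\xrightarrow{\,f\mapsto1+\eps f\,}\OO_{X_R}^\times .$$
The last arrow is the inclusion of a direct summand, since
$\OO_{X_R}^\times=\OO_X^\times\times(1+\eps\OO_X)$. So in both cases
Lemma~\ref{kummer} shows that $\alpha$ maps to zero in $H^1(X,\Z/\ell)$.
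By the cohomology sequence of
$0\to\Z\xrightarrow{\ell}\Z\to\Z/\ell\to0$, the class $\alpha$ is
divisible by $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be perfect. Then $T_{\bar X}$ is the base change of $T_X$, and we
apply the above to $\bar X$. The cocharacter $\Phi(\alpha)$ is given by
$\langle\alpha,t\rangle\in\Pic(\bar X[t,t^{-1}])$. Since the Galois group
fixes $t$, the map $\Phi$ is equivariant.

The target of $\Phi$ is free of rank $\dim T_X$. Suppose that
$\Phi(\alpha)=\ell\lambda$ for a prime $\ell$. By
Proposition~\ref{divide} we have $\alpha=\ell\beta$ for some $\beta$, and
then $\Phi(\beta)=\lambda$. This shows that the cokernel of $\Phi$ is
torsion free and, taking $\lambda=0$, that the kernel is divisible. By
Proposition~\ref{count}, the kernel is finitely generated, hence zero.
The rank inequality of the same proposition then shows that the cokernel
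is torsion, hence zero.
\end{proof}

\noindent{\it Example.}
The proof identifies the cocharacter module with $H^1(C)$, where $C$ is
formed over $\bar k$. For a nodal cubic, let $y,y'\in Y=\mathbb P^1$ be
the points over the node. The connected components of $Y_1$ are the
diagonal and the two points $(y,y')$ and $(y',y)$. The cocycles are the
triples $(0,n,-n)$, and the coboundaries vanish. So $T_X$ has dimension
one, and a Galois element acts on its cocharacters by $-1$ exactly when
it exchanges the two branches, in agreement with the example in
\cite{geisser}.

\end{document}
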